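# The sharp degree bound in Thom's gradient conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kurdyka, Mostowski and Parusiński proved Thom's gradient conjecture by showing that the radial projection of a gradient trajectory from its limit point has finite length. We determine how long this projection can be for a polynomial of degree $d$ in $n\ge3$ variables: the maximal length is of order exactly $d^{2n-2}$. The upper bound holds for whole trajectories and every centre of projection, whatever the coefficients. We also prove a polynomial form of the finiteness conjecture: a whole trajectory has at most $d^{\kappa(n)}$ isolated intersections with a hypersurface of degree $d$.

## 0. Introduction

Let $f$ be a real analytic function of $n\ge2$ variables. By a trajectory we mean a nonconstant solution of
$$\dot x(t)=\nabla f(x(t))$$
on an interval. If $x_0$ is not on the trajectory, the length of the curve $(x(t)-x_0)/|x(t)-x_0|$ in $S^{n-1}$ is called the *spherical length* about $x_0$. The main result of [KMP] is the following.

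**Theorem (Kurdyka–Mostowski–Parusiński).** *If $x(t)\to x_0$, then the spherical length about $x_0$ is finite.*

That paper also gives a bound common to all trajectories tending to $x_0$ within a small ball. Both the ball and the bound depend on $f$ in an unspecified way. For polynomials we obtain a global bound depending only on the degree, and its order is optimal.

**Theorem A.** *There are constants $c_n,C_n>0$ such that the following holds for all $d\ge2$.*

1. *If $f$ is a polynomial of degree at most $d$ on $\mathbb R^n$, then every trajectory, bounded or not, has spherical length at most $C_nd^{2n-2}$ about every point not on it.*
2. *If $n\ge3$, some polynomial of degree at most $d$ has a trajectory which tends to $0$ and has spherical length at least $c_nd^{2n-2}$ about $0$.*

By Crofton's formula, spherical length counts the intersections with an average hyperplane through $x_0$. Our second result treats each individual hypersurface.

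**Theorem B.** *For every $n$ there is $\kappa(n)$ with the following property. If $f$ and $Q$ are polynomials of degree at most $d$ on $\mathbb R^n$, $d\ge2$, then a trajectory of $\nabla f$ either lies in $\{Q=0\}$ or meets it in at most $d^{\kappa(n)}$ points.*

Section 1 contains the inequality behind the upper bound, and Section 2 discusses earlier work. Theorem A is proved in Sections 3 and 4. The proof of Theorem B is independent of it and occupies Sections 5–9. In Section 10 we recover the analytic theorem and list what remains open.

*Notation and conventions.* We take $x_0=0$ and write $r=|x|$, $u=\log r$, $\theta=x/r$. The derivative of $f$ in $u$ is $f_u$, and its gradient in $\theta\in S^{n-1}$ is $f_\theta$. Differentials are written $\mathrm d$ or $D$. A Nash function is an analytic semialgebraic function.

## 1. The comparison argument

The Euclidean metric is conformal to the cylinder metric $\mathrm du^2+|\mathrm d\theta|^2$. After a change of time the gradient equation becomes
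$$\dot u=f_u,\qquad \dot\theta=f_\theta .$$
Consider the map $\Phi=(r,f)$ on $\mathbb R^n\setminus\{0\}$. Its regular points are those where $f_\theta\ne0$. At such points put $\tau=f_\theta/|f_\theta|$.

**Lemma 1.1.** *Let $x(t)$ be a trajectory, and let $x^*(t)$ be a $C^1$ curve of regular points with $\Phi(x^*)=\Phi(x)$ and $|\nabla f(x^*)|\le|\nabla f(x)|$. Then*
$$|\dot\theta|\le\langle\tau(x^*),\dot\theta^*\rangle .$$

*Proof.* Let $(a,b)$ and $(a^*,b^*)$ be the values of $(f_u,|f_\theta|)$ at $x$ and $x^*$. The second vector is no longer than the first. Differentiating $f(x^*)=f(x)$ and using the Cauchy–Schwarz inequality, we get
$$a^*a+b^*\langle\tau(x^*),\dot\theta^*\rangle=a^2+b^2\ge a^*a+b^*b .$$
Since $b^*>0$ and $b=|\dot\theta|$, the lemma follows. □

We shall take for $x^*$ a minimum point of $|\nabla f|$ on the fibre of $\Phi$. The spherical length is then at most the integral of a fixed 1-form along the plane curve $\Phi(x(t))$. This curve is simple, because $f$ increases along it.

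## 2. Earlier work and geometric motivation

Finiteness of the spherical length was extended to polynomially bounded o-minimal structures in [KP], and to semialgebraic functions at infinity in [Gr]. Do, Jentzen and Kuckuck [DJK1] proved it for all definable functions and all centres, together with a locally uniform bound for a fixed function. The finiteness conjecture stated in [KMP, §2] was proved by Ding [Di] for analytic functions, and in [DJK2] for definable ones. These theorems give no estimate in terms of the degree.

D'Acunto and Kurdyka [DK] bounded the *Euclidean* length of a trajectory in the unit ball by $C_nd^{n-1}$. They compare the trajectory with the talweg, the curve where $|\nabla f|$ is least on each level of $f$. Our use of Lemma 1.1 is a two-parameter version of this idea.

Theorem A shows that the spherical length can be the square of their bound. In our example $\theta$ runs back and forth along a track of length about $d^{n-2}$. It is turned around at about $d^{n-1}$ places, and each place can be used at $d$ widely separated scales of $r$.

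Intersections of hypersurfaces with trajectories of general polynomial fields are estimated in [NY], [Bi] and [BS]. Those results concern a compact piece of a trajectory, and their bounds depend on the piece or on the coefficients. Theorem B has no such dependence.

Much of the geometry in the proof of Theorem B appears, in qualitative form, in [Di]. This includes normal coordinates over a graph, versions of Lemmas 6.1 and 6.2, levels crossed in only one direction, and a correction of the coordinates in a ball. Renormalizing $f$ on each sphere is also used in [DJK1]. What we add is an induction on total variation and a way of joining the scales, in which all constants remain polynomial.

## 3. The upper bound

In this section implied constants depend only on $n$. We use the Oleinik–Petrovskii–Thom–Milnor bound [BPR, Ch. 7]: a subset of $\mathbb R^N$ given by a Boolean combination of $s$ polynomial inequalities of degree at most $e$ has at most $C(N,s)e^N$ connected components.

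Compact arcs of trajectories depend continuously, in the $C^1$ topology, on $f$ and on the initial point. So it suffices to treat a compact arc, with generic $f$ and a generic initial point. We may assume $d\ge7$.

Put $g=|\nabla f|^2$. Let $\Sigma$ be the set of regular points of $\Phi$ which are critical for the restriction of $g$ to their fibre. Let $\Sigma^\circ\subset\Sigma$ consist of the nondegenerate ones. It is a smooth surface on which $\Phi$ is a local diffeomorphism.

Let $\mathcal T$ be the set of pairs $(x,x')$ such that $x\in\Sigma^\circ$, $x'\ne x$, $\Phi(x')=\Phi(x)$, and
$$f_\theta(x')=0\qquad\text{or}\qquad x'\in\Sigma,\ g(x')=g(x).$$

**Lemma 3.1.** *For generic $f$, the sets $\{f_\theta=0\}$, $\Sigma\setminus\Sigma^\circ$ and $\mathcal T$ have dimension at most one.*

*Proof.* Since $d\ge7$, the 3-jets of $f$ at two distinct points can be prescribed independently. It therefore suffices to count conditions on jets.

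The equation $f_\theta=0$ imposes $n-1$ conditions. At a regular point, membership in $\Sigma$ says that $D^2f\cdot\nabla f$ is normal to the fibre. These are $n-2$ independent conditions on $D^2f$. The Hessian of $g$ on the fibre is $2D^3f(\nabla f,\cdot,\cdot)$ plus terms depending on the 2-jet, so degeneracy is one further condition. (For $n=2$ there are no degenerate points.)

The pairs with $|x|=|x'|$ form a manifold of dimension $2n-1$. Either alternative in the definition of $\mathcal T$ imposes $(n-2)+1+(n-1)=2n-2$ conditions. □

Let $\Sigma^*$ be the set of $x\in\Sigma^\circ$ whose fibre consists of regular points and has $x$ as the unique minimum point of $g$.

**Lemma 3.2.** *The set $\Sigma^*$ is open in $\Sigma^\circ$, and its boundary in $\Sigma^\circ$ lies in the first projection of $\mathcal T$. The map $\Phi$ takes $\Sigma^*$ diffeomorphically onto an open set $O$, and the complement of $\Phi^{-1}(O)$ has dimension less than $n$.*

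*Proof.* Openness follows from nondegeneracy and the properness of $\Phi$ over $\{r>0\}$. Let $x$ be a boundary point. If its fibre contains a critical point $x'$ of $\Phi$, then $(x,x')\in\mathcal T$. Otherwise $x$ is a minimum point by continuity, and is not the only one, so it again belongs to a pair in $\mathcal T$.

By definition $\Phi$ is injective on $\Sigma^*$. By Lemma 3.1 its values outside $O$ form a set of dimension at most one, and it is a submersion off a curve. □

*Proof of Theorem A (1).* Regard $\theta$ and $\tau$ as functions on $O$ by means of $\Sigma^*$, and put $\omega=\sum_i\tau_i\,\mathrm d\theta_i$. For a generic initial point, the arc $\gamma=\Phi\circ x$ lies in $O$ except at finitely many times. By Lemma 1.1 the spherical length is at most $\int_{\gamma\cap O}\omega$.

Let $v_0<v_1$ be the values of $f$ at the ends of the arc, and choose $0<r_0<\min|x(t)|$. Complete $\gamma$ to a Jordan curve $\Gamma$ by segments of the lines $f=v_0$, $r=r_0$ and $f=v_1$. On $\Gamma\cap O$ each $\theta_i$ is bounded and subanalytic, hence piecewise monotone.

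Over each added segment, and for almost every $b$, the equation $\theta_i=b$ has finitely many solutions in $\Sigma^\circ$. Their number is therefore $O(d^n)$. Integrating in $b$ shows that the segments contribute $O(d^n)$ to the integral of $|\omega|$. It remains to bound $\int_{\Gamma\cap O}\omega$.

For $0<a<1$ and $|b|<1$ put
$$K^\pm_{ab}=\{x\in\Sigma^*:\ \theta_i=b,\ \pm\tau_i>a\}.$$
For all but finitely many $b$ this is a smooth curve, cooriented by $\mathrm d\theta_i$, whose image meets $\Gamma$ transversally and away from its corners. Denoting algebraic intersection numbers by a dot, we have
$$\int_{\Gamma\cap O}\tau_i\,\mathrm d\theta_i=\int_0^1\!\!\int_{-1}^1\big(\Gamma\cdot\Phi(K^+_{ab})-\Gamma\cdot\Phi(K^-_{ab})\big)\,\mathrm db\,\mathrm da. \tag{3.1}$$
A connected curve alternately enters and leaves the interior of $\Gamma$. Each component of $K^\pm_{ab}$ therefore contributes $0$ or $\pm1$.

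We count the components. The curve defined by the same conditions in $\Sigma^\circ$ has $O(d^n)$ components. By Lemma 3.2, $K^\pm_{ab}$ is open in that curve, and its boundary points come from the set
$$\{(x,x')\in\mathcal T:\ \theta_i(x)=b\}.$$
For all but finitely many $b$ this set is finite. Its points are described by
$$(r,\theta,\theta')\in(0,\infty)\times S^{n-2}\times S^{n-1}.$$
In stereographic charts it is given by a bounded number of polynomial conditions of degree $O(d)$ in $2n-2$ variables. Hence it has $O(d^{2n-2})$ points. So $K^\pm_{ab}$ has $O(d^{2n-2})$ components, and (3.1) completes the proof. □

## 4. The lower bound

Let $m=n-1\ge2$, and let $d$ be large and even. We construct an example of degree at most $C_nd$. This suffices, since quadratic forms cover bounded degrees.

The construction uses parameters $\varepsilon,\Delta,\delta,K,\eta,\mu$, chosen in this order. The numbers $\varepsilon,\delta,\eta$ are small and the others are large. The constants $c,C$ may depend on $n$ and $d$, but not on these parameters. We write $o(1)$ for a quantity made arbitrarily small by the choice of $K$ and then $\eta$.

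**4.1. The track.** On the positive orthant of $S^{n-1}$ use the coordinates $y_i=8n\theta_i^2-4$, $1\le i\le m$. Their range contains $[-3,3]^m$. Let $T_d$ be the Chebyshev polynomial. Define a strip $\Pi$, with coordinates $|s|,|z|\le1$, by
$$y_1=s,\qquad y_{i+1}=T_d(y_i)\quad(1\le i\le m-2),\qquad y_m=T_d(y_{m-1})+\delta z .$$
Its spherical metric is comparable to $\mathrm ds^2+\delta^2\mathrm dz^2$. Since $y_m=T_{d^{m-1}}(s)+\delta z$, every path in $\Pi$ on which $s$ crosses $[-\frac14,\frac14]$ has length at least $c_nd^{m-1}$.

The monomials $y^\alpha$ with all $\alpha_i<d$ restrict on $z=0$ to polynomials in $s$ of every degree less than $d^m$. Consequently each polynomial $p(s)$ of degree at most $d^m$ is the restriction of a polynomial $\hat p(y)$ of degree at most $md$.

Choose $d^m$ distinct points $s_j$, half in $[-\frac34,-\frac12]$ and half in $[\frac12,\frac34]$. Let $A=\prod(s-s_j)$, and let $l_j$ be the Lagrange interpolation polynomials. For small $\delta$ the zero set of $\hat A$ in $\Pi$ consists of arcs $s=s_j+O(\delta)$, which we call *rungs*. Near them $|\hat A_s|\ge c$ and $|\hat A_z|\le C\delta$.

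Put
$$v(s,z)=s(2z^3-z)-4z^2 .$$
Then $v(-s,-z)=v(s,z)$ and $v_s(s,\pm1)=\pm1$. If $s_j<0$, the function $v_z(s_j,z)=6s_jz^2-8z-s_j$ has exactly one zero $z_j$ in $[-1,1]$. It lies in $(\frac1{20},\frac18)$, and $v_z$ changes there from positive to negative.

**4.2. The moving curve.** Let $J=d^{m+1}$. Choose a sequence $j(1),\dots,j(J)$ which uses each index $d$ times and for which the signs of $s_{j(k)}$ alternate. Put $R=r^2=e^{2u}$ and $u_k=k\Delta$. Set $\chi_0=1$, $\chi_k=R/(R+e^{2u_k})$ for $k\ge1$, and
$$G_j(u)=-1+3\sum_{k:\,j(k)=j}(\chi_{k-1}-\chi_k).$$
Let $I_1=(-\infty,u_1-3]$ and $I_k=[u_{k-1}+3,u_k-3]$ for $k>1$. For large $\Delta$:

- on $I_k$ we have $G_{j(k)}\ge\frac32$, and $G_j\le-\frac12$ for all other $j$;
- $G_{j(k)}$ decreases on $[u_k-3,u_k+3]$;
- $|G_j'|\le2$ everywhere.

Write $G_j=P_j(R)/Q_j(R)$, with degrees at most $2d$ and $Q_j>0$ for $R\ge0$. Define
$$G=\frac{\sum_j\hat l_j^{\,2}P_j}{\sum_j\hat l_j^{\,2}Q_j}.$$
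Take $\delta$ so small that, for $u\le u_J$, the denominator is positive on $\Pi$, and $|G-G_j|<10^{-4}$ and $|G_u|<3$ on the $j$-th rung. This is possible uniformly, because $G$ is smooth up to $R=0$.

With $w=1-z^2>0$, let $S\subset\mathbb R\times\Pi$ be the surface
$$F:=w-\eta/w+K\hat A^2-G=0 .$$
Let $f_0=R^\ell(1+\varepsilon v)$, where the integer $\ell\le C_nd$ is fixed in 4.4 and does not depend on the parameters.

Let $\mathbf t,\mathbf n$ be the unit tangent and normal, in $\Pi$, of a section $u=\mathrm{const}$ of $S$. Let $a$ be its normal velocity, so that $|a|=|G_u|/|\nabla_\Pi F|$. The vectors $\mathbf t$ and $\partial_u+a\mathbf n$ form an orthogonal basis of $TS$ in the cylinder metric. Hence the gradient flow of $\log f_0$ on $S$ is
$$\dot u=\frac{2\ell+\varepsilon' a\,\partial_{\mathbf n}v}{1+a^2},\qquad \dot y=\dot u\,a\,\mathbf n+\varepsilon'(\partial_{\mathbf t}v)\,\mathbf t,\qquad \varepsilon'=\frac{\varepsilon}{1+\varepsilon v}. \tag{4.1}$$
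We examine this flow at three kinds of points, using
$$\mathrm dF=-2z(1+\eta/w^2)\,\mathrm dz+2K\hat A\,\mathrm d\hat A-\mathrm dG .$$

*Case 1: $K\hat A^2-G\ge\frac14$.* Then $w\le4\eta$ and $\eta/w^2\ge1/(16\eta)$, so the first term of $\mathrm dF$ dominates. Thus $z=\pm1+o(1)$, the slope of the section is $o(1)$, and $a=o(1)$. It follows that $\dot u=2\ell+o(1)$, that $\dot s$ has the sign of $z$, and that
$$c\varepsilon\le|\dot s|\le C\varepsilon,\qquad \dot v\ge c\varepsilon .$$
Every other point of $S$ is within $o(1)$ of a rung with $G_j\ge-\frac13$.

*Case 2: the point is within $o(1)$ of rung $j$, and $K\hat A^2\ge10^{-4}$.* Then $|K\hat A|\to\infty$. Since $\mathrm d\hat A$ and $\mathrm dz$ are independent, again $a=o(1)$ and $\dot u=2\ell+o(1)$.

Suppose that $s_j<0$ and that the point is to the right of the rung. Up to a vector bounded independently of $K$ and $\eta$, the tangent $(-F_z,F_s)$ equals
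$$\alpha\,(z,0)+\beta\,(O(\delta),1),\qquad \alpha=2(1+\eta/w^2),\quad \beta=2K\hat A\hat A_s\to+\infty .$$
For $|z|\ge\frac34$ we have $zv_s\ge c$, and for $|z|\le\frac34$ we have $\alpha\le3$. So the derivative of $v$ along this tangent is at least $c(\alpha+\beta)$ when $z\le z_j-\frac1{100}$. There $\dot v\ge c\varepsilon$. The same formula shows that at both ends of the *window* $|z-z_j|\le\frac1{100}$ the flow points strictly into the window. The case $s_j>0$ is symmetric.

*Case 3: the point is within $o(1)$ of a rung, and $|z|\ge\frac1{60}$.* The vector $\xi=\partial_z-(\hat A_z/\hat A_s)\partial_s$ has length at most $C\delta$. It annihilates $\mathrm d\hat A$, so $|\mathrm dF(\xi)|\ge c$ for small $\delta$. Hence $|a|\le C\delta$. Since $|\partial_{\mathbf n}v|\le C/\delta$, we get $\dot u\ge c$ for small $\varepsilon$.

**4.3. The motion.**

**Lemma 4.1.** *A solution of (4.1) which starts in the window of rung $j(1)$, with $u\in I_1$, visits the windows of rungs $j(2),\dots,j(J)$ in turn. Throughout, $\dot u\ge c$.*

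*Proof.* Suppose that at $u=u_k-3$ the solution is in the window of $j=j(k)$, and by symmetry that $s_j<0$. In this window $z\ge\frac1{25}$ and $K\hat A^2\ge G-1+z^2$. So Case 2 keeps the solution in the window until $G_j$ has fallen to $1-10^{-3}$.

From then until $u=u_k+3$, the equation $F=0$ forces $|z|\ge\frac1{60}$ near this rung. Thus $z$ stays positive, and Cases 1 and 3 apply. Let $c_1\le\frac18$ be less than half the least distance between the points $s_i$. In the range $c_1/2\le|s-s_j|\le c_1$ we are in Case 1, where $|\mathrm ds/\mathrm du|\le C\varepsilon$. For small $\varepsilon$ the solution cannot cross this range while $u$ increases by 6.

At the start of $I_{k+1}$ the solution is therefore on the branch $z=1+o(1)$, with $-\frac78\le s<0$. During $I_{k+1}$ all points are in Case 1, or in Case 2 for rung $j(k+1)$. That rung does not meet $S$, so the solution stays to its left. We have $\mathrm dv/\mathrm du\ge c\varepsilon$ until it reaches the window. As $v$ is bounded, this happens within $I_{k+1}$ if $\Delta\ge C/\varepsilon$. It then remains in the window until $u_{k+1}-3$. □

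The spherical length of this solution is at least $(J-1)c_nd^{m-1}$, which is of order $d^{2n-2}$.

**4.4. Removing the constraint.** Near the points of Cases 1–3, the surface $S$ is the regular zero set of $h=(h_1,\dots,h_{m-1})$. Here $h_i=y_{i+1}-T_d(y_i)$ for $i\le m-2$, and $h_{m-1}$ is $F$ with its denominators cleared. These functions and $v$ are polynomials in $(y,R)$ of degree at most $C_nd$. Put
$$V=1+\varepsilon v-\mu|h|^2,\qquad f=R^\ell V,$$
where $\ell$ is at least the degree of $V$ in $y$. Then $f$ is a polynomial in $x$ of degree at most $C_nd$.

Up to a positive factor, its gradient in the cylinder metric is $\nabla V+2\ell V\partial_u$. Near $S$ this gives
$$\frac{\mathrm d}{\mathrm dt}|h|\le C'-c'\mu|h|+C'\mu|h|^2,$$
with $c',C'>0$ independent of $\mu$. A trajectory starting on $S$ thus keeps $|h|=O(1/\mu)$.

Let $\pi$ be the nearest-point projection to $S$. The term $2\mu\sum h_i\nabla h_i$ is bounded along the trajectory, and $D\pi\,\nabla h_i=O(1/\mu)$. Therefore the projected trajectory satisfies (4.1), up to the time factor $1+\varepsilon v$ and an error $O(1/\mu)$.

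All estimates are uniform as $u\to-\infty$, since the data are smooth in $(y,R)$ up to $R=0$. The inequalities used in Lemma 4.1 hold with a uniform margin. So the lemma applies to the projected trajectory when $\mu$ is large.

Finally, let the starting value of $u$ tend to $-\infty$, and take a limit of the points reached at $u=0$. The trajectory through the limit point has the same lower bound on its spherical length. It tends to the origin in backward time, because $\dot u\ge c$. Replacing $f$ by $-f$ proves Theorem A (2). □

## 5. The plan of the proof of Theorem B

**5.1. Constants and complexity.** From now on $C$ denotes a positive number at most $d^{O(1)}$, and *few* means at most $C$. Estimates written $O(\cdot)$ have such constants.

A semialgebraic set is *tame* if it involves a bounded number of variables and is described by few polynomial inequalities of degree at most $C$. A function is tame if its graph is. Real coefficients are unrestricted. In each statement, the exponents in the conclusion depend only on $n$ and on the exponents in the hypotheses.

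We use cylindrical decomposition [BPR, Ch. 5, 11]. In a fixed number of variables, the number and complexity of its cells are polynomial in the number and degrees of the input polynomials. This has the following consequences.

- First-order formulas in boundedly many variables, involving few tame sets, define tame sets.
- A tame family of nonempty sets has a tame section.
- A tame function is Nash off an *exceptional set*, meaning a closed nowhere dense tame set.

Derivatives of tame functions are tame, and so is the maximum of few tame functions. A sum of few tame functions need not be tame, so we treat its summands separately. The number of nested operations below is bounded in terms of $n$.

Almost every compact arc of a trajectory avoids a given semialgebraic set of codimension two, and meets one of codimension one finitely often. We assume this for all the sets constructed, none of which depends on the arc.

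**5.2. The inductive statement.** We prove the following by induction on $j$.

**Proposition 5.1.** *Let $-1\le j\le n-2$. Let $Y\subset\mathbb R^n$ be tame of dimension at most $j$, and let $h:\mathbb R^n\to[0,1]$ be tame. Along almost every trajectory,*
$$\int_{\{|\nabla h|\operatorname{dist}(x,Y)\le1\}}|\dot h|\,\mathrm dt\le C. \tag{$V_j$}$$

By scaling, the bounds $1$ may be replaced by $C$. For $j=-1$ the set $Y$ is empty, the condition means $\nabla h=0$, and there is nothing to prove.

Away from a thin tube around $Y$, the statement follows from $(V_{j-1})$. We divide the tube into few strips according to the distance from $Y$. On each strip we construct a control function, in the sense of [KMP], which is nondecreasing in $f$. This monotonicity lets us compare neighbouring control functions.

## 6. Derivatives of tame functions

**Lemma 6.1.** *For a tame $g:\mathbb R^b\to\mathbb R$ there is an exceptional set $Z$ such that*
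$$\operatorname{dist}(P,Z)\,|\nabla g(P)|\le C|g(P)|\qquad(P\notin Z).$$
*If $|g|\le C$, then by enlarging $Z$ the right side may be replaced by any prescribed $\eta=1/C$.*

*Proof.* For $b\ge1$, choose $Z\neq\emptyset$ so that $g$ is Nash off $Z$, and $g$, $\partial_ig$ and $\partial_i(\partial_ig/g)$ have locally constant signs. Suppose $g(P)\ne0$. Put $\rho=\operatorname{dist}(P,Z)$ and $a=|\partial_ig/g|(P)$, and assume $a>0$.

On one of the two segments of length $\rho$ from $P$ in direction $i$, we have $|\partial_ig/g|\ge a$. On this segment $g$ is a nonconstant algebraic function of degree at most $C$. Some complex disc of radius $\rho/C$ centred on the segment avoids its zeros, poles and branch points. By Bloch's theorem, the image of this disc under $\log g$ contains a disc of radius $a\rho/C$. Since $g$ takes each value at most $C$ times, $a\rho\le C$.

For the last assertion apply the first to the few functions $g-k/C_1$, where $k$ is an integer and $C_1$ is large. The constant in the first assertion does not depend on $k/C_1$. □

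A *gauge* on $\mathbb R^b$ is a field of seminorms $\|\xi\|=C\max_k|\mathrm dq_k(\xi)|$, where the $q_k$ are few tame functions bounded by $C$. It is defined off an exceptional set.

Let $\Omega$ be a tame open set and $(P,y):\Omega\to\mathbb R^b\times S$ a tame Nash local diffeomorphism, where $S$ is a unit sphere or a ball of radius at most $C$. We write $g_P,g_y$ for derivatives in these coordinates.

**Lemma 6.2.** *Let $g$ be a tame Nash function on $\Omega$. There is an exceptional set $Z\subset\mathbb R^b$ such that, for $P\notin Z$,*
$$\operatorname{dist}(P,Z)\,|g_P|\le C(|g|+|g_y|). \tag{6.1}$$
*If $|g|\le C$, there is also a gauge such that*
$$|g_P(\xi)|\le(1+|g_y|)\,\|\xi\|. \tag{6.2}$$

*Proof.* Put $W=|g|+|g_y|$. Along a tame section $x(P)$ we have, generically,
$$g_P=\mathrm d(g\circ x)-g_y\,\mathrm d(y\circ x). \tag{6.3}$$
So Lemma 6.1 gives (6.1) along that section.

Suppose that $|g_P|$ is not bounded by any multiple of $W$ on the fibre over $P$, for all $P$ in some ball. For each real $T$ choose a section with $|g_P|>TW$. Its complexity does not depend on $T$. Hence the ball contains a point whose distance from the corresponding exceptional set is bounded below independently of $T$. This contradicts (6.1) for large $T$.

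Thus, off an exceptional set, the covectors $g_P/W$ over $P$ form a bounded set, and $g_P=0$ where $W=0$. Choose at most $b$ tame sections whose covectors form a basis of its span, with volume at least half the supremum. By Cramer's rule every other covector is a combination of these with coefficients at most 2 in absolute value. This proves (6.1).

For (6.2), add a constant to $g$ so that $1\le g\le C$, and use (6.3) for the same choice of sections. □

## 7. Control functions on a fibration

Let $(P,y)$ be as above, with $\Omega\subset\mathbb R^n$, and let $\beta(P)>0$ be tame. Put $N=|f_y|/\beta^2$. Dots denote derivatives along $\nabla f$. A *speed* is a function $\sigma=\|\dot P\|$, for some gauge.

A statement holds *at good points* if, for some exceptional set $Z$, it holds wherever $\operatorname{dist}(P,Z)\ge\beta/10$. We assume that at good points
$$|\dot y-f_y/\beta^2|\le N/2+\sigma_0,\qquad |\dot P-A(P)f_P|\le C\beta(N+\sigma_0), \tag{7.1}$$
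where $\sigma_0$ is a speed and $A$ is a tame matrix with $|A|\le C$.

**Proposition 7.1.** *There are an exceptional set $Z$, a speed $\sigma\ge\sigma_0$, and the following data over each component of $\mathbb R^b\setminus Z$:*

- *a tame integer-valued function $\iota(P,v)$, nondecreasing in $v\in\mathbb R$, with $0\le\iota\le C$;*
- *for each value of $\iota$, a tame vector field $X_\iota(P)$;*
- *for each value of $\iota$, a continuous function $H_\iota(P,v)$, nondecreasing in $v$, which is a sum of few tame functions bounded by $C$.*

*On arcs of good points $\iota=\iota(P,f)$ is nondecreasing, and almost everywhere*
$$|\dot P-X_\iota|\le C\beta(N+\sigma),\qquad \frac{\mathrm d}{\mathrm dt}H_\iota(P,f)\ge N-\sigma. \tag{7.2}$$

*Proof. Step 1: normalizing $f$.* Let $\mu(P,v)$ be the infimum of $|f_y|$ at the points over $P$ with $f=v$. For fixed $P$ it vanishes at only finitely many $v$. Otherwise, sections over an interval of values $v$ would give bounded curves $y(v)$ of bounded complexity and arbitrarily large length.

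Where $0<\mu<\infty$, choose a tame section $y(P,v)$ with $|f_y|\le2\mu$. Take a cylindrical decomposition on whose open cells either $\mu=\infty$, or the section is Nash and the first two $v$-derivatives of its coordinates $y^k$ have constant signs. Over an open cell of the base, let $c_1<c_2<\cdots$ be the dividing functions. We include at least one.

On each interval where $\mu<\infty$ put $\varphi=2\sum\pm y^k$, with signs that make all terms nondecreasing in $v$. From $f_y\cdot\partial_vy=1$, and the monotonicity of the derivatives, we get
$$1/\mu\le\varphi_v\le C/\min_i|v-c_i| .$$
In particular,
$$\min_i|f-c_i|\le C\beta^2N. \tag{7.3}$$

Put $X^i=A\nabla c_i$. Apply (6.1) to $f-c_i$, and Lemma 6.1 to $c_{i+1}-c_i$. At good points we obtain
$$|\dot P-X^i|\le C\beta\big(N+\sigma_0+|f-c_i|/\beta^2\big),\qquad |X^{i+1}-X^i|\le C(c_{i+1}-c_i)/\beta. \tag{7.4}$$

Apply (6.2) to the functions $g=\varphi(P,f)$ and $g=(f-c_i)/(c_{i+1}-c_i)$, each on its own interval. By (7.1) there is a speed $\sigma_1=\|\dot P\|_1\ge\sigma_0$ such that all of them satisfy
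$$\dot g\ge|g_y|(N/2-2\sigma_1)-\sigma_1. \tag{7.5}$$

*Step 2: levels crossed in one direction.* Put $a_i=\|X^i\|_1$, and let $K$ be a large constant of the form $C$. Call the gap $(c_i,c_{i+1})$ *wide* if
$$c_{i+1}-c_i>K\beta^2\max(a_i,a_{i+1}).$$
Enlarge $Z$ so that this condition is locally constant, and so that $\beta\|\xi\|_1\le\eta|\xi|$ at good points. Here $\eta=1/C$ is chosen after $K$, using Lemma 6.1. If $c_i$ is nearest to $f$, then (7.3) and (7.4) give
$$|\sigma_1-a_i|\le(N+\sigma_1)/K. \tag{7.6}$$

At the midpoint of a wide gap, (7.3) gives $N>0$ and $a_i\le CN/K$. Hence $\sigma_1\le CN/K$. Also $|g_y|\ge1/C$ there for $g=(f-c_i)/(c_{i+1}-c_i)$. For large $K$, (7.5) shows that the midpoint is crossed only upwards. Define $\iota(P,v)$ as the number of midpoints of wide gaps which are at most $v$.

These midpoints divide the $c_i$ into groups. Across a gap which is not wide, (7.4) gives
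$$|a_{i+1}-a_i|\le CK\eta\max(a_i,a_{i+1}).$$
There are few gaps. So for small $\eta$ the $a_i$ in one group differ by at most a factor 2, and the $c_i$ by at most $C\beta^2a_i$.

Choose one index $i$ in group $\iota$, and set $X_\iota=X^i$ and $a=a_i$. Where $\iota(P,f)=\iota$, we obtain the first part of (7.2), and also
$$a\le4(N+\sigma_1),\qquad \sigma_1\le4a+N/10. \tag{7.7}$$

*Step 3: truncating the slope.* Subdivide the intervals of Step 1 according to whether $\beta^2a\varphi_v\le1$. Where this holds put $\psi=\varphi$. On each other subinterval $(v_-,v_+)$, which is necessarily bounded, put $\psi=(v-v_-)/(\beta^2a)$. Thus
$$\psi_v=\min\big(\varphi_v,\,1/(\beta^2a)\big).$$
We can write $\psi=\chi(P,\varphi)$, with $\chi$ tame, $|\chi|\le C$ and $0<\chi_\varphi\le1$. By (6.2) applied to $\chi$, the term $|\chi_P\dot P|$ is at most a speed $\sigma_2$. So (7.5) gives
$$\frac{\mathrm d}{\mathrm dt}\psi(P,f)\ge\psi_v\beta^2N\,(N/2-2\sigma_1)-\sigma_1-\sigma_2 .$$
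If $N\ge8\sigma_1$, then $\psi_v\beta^2N\ge\frac15$ by (7.7). If $N<8\sigma_1$, then $N\le160a$, so $\psi_v\beta^2N\le160$. In both cases the derivative is at least $N/20-C\sigma_1-\sigma_2$.

Extend each $\psi$ to all $v$ by its limits at the ends of its subinterval. Off a larger $Z$ these limits are bounded tame Nash functions of $P$. The extension is continuous by monotonicity in $v$, and outside the subinterval its time derivative is bounded by a speed.

Let $H_\iota$ be 20 times the sum of these functions. This gives (7.2) wherever $f$ is not a dividing function. On an open set where $f$ equals a dividing function, $N=0$ and all summands depend on $P$ alone, so (7.2) holds there too. □

## 8. Estimates in a tube

A tame set of dimension $j$ is the union of a tame set of smaller dimension and few Nash graphs over coordinate planes,
$$M=\{m(p):p\in U\},\qquad U\subset\mathbb R^j\text{ open},\qquad |Dm|\le C .$$
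To see this, partition by the largest Plücker coordinate of the tangent plane and decompose cylindrically.

Fix such an $M$, with $j\le n-1$, and a tame orthonormal normal frame $E(p)$. For an exceptional set $Z\supset\partial U$ put $\rho(p)=\operatorname{dist}(p,Z)$. A *tube* is a set
$$T=\{m(p)+rE(p)\theta:\ |\theta|=1,\ 0\le r<\rho(p)/C\}.$$
From here on $r$ and $\theta$ have this meaning. For $j=0$ we take $\rho=\infty$.

A statement holds *near $M$* if it holds in some tube. By Lemma 6.1, $r|D^2m|$ and $r|DE|$ are less than any prescribed $1/C$ near $M$. The function $q\mapsto|x-m(q)|^2$ is then strictly convex for $|q-p|\le2\rho(p)/C$. So $p$ is uniquely determined, $r=\operatorname{dist}(x,M)$, and $(p,r,\theta)$ are Nash coordinates off $M$.

An *error term* $\mathcal E$ is a sum of few functions $|\dot g|$, where $g$ is tame and $|g|+\rho|\nabla g|\le C$ near $M$. By Lemma 6.1 every speed of $p$ is bounded by an error term.

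**Lemma 8.1.** *Assume $(V_{j-1})$. For every sufficiently thin tube $T$ there is a tame set $Y'$ of dimension less than $j$ with the following property. The times when $\operatorname{dist}(x,M)\le\operatorname{dist}(x,Y')/C$ are covered by few intervals on which $x\in T$. Moreover, $\int_{\{x\in T\}}\mathcal E\,\mathrm dt\le C$ for each error term valid on $T$.*

*Proof.* Let $Y'$ be the closure of $m(Z\cap U)\cup(\overline M\setminus M)$. Lifting a shortest segment from $p$ to $Z$ gives $\operatorname{dist}(m(p),Y')\le C\rho(p)$. The last assertion now follows from $(V_{j-1})$.

Put $g=\min\big(1,\operatorname{dist}(x,M)/\operatorname{dist}(x,Y')\big)$. The same inequality shows that $g\le2/C$ implies $x\in T$, for large $C$. Since $|\nabla g|\operatorname{dist}(x,Y')\le2$, the variation of $g$ along the trajectory is at most $C$. Hence $g$ passes between the values $1/C$ and $2/C$ few times. □

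**Lemma 8.2.** *Near $M$, (7.1) holds for $P=(p,r)$, $y=\theta$, $\beta=r$.*

*Proof.* Put $z=rE\theta$, and let $\delta x$ be any tangent vector. Symmetry of the second fundamental form gives
$$\langle\dot m,\delta z\rangle=\langle\dot z,\delta m\rangle=r\langle\dot E\theta,\delta m\rangle .$$
Expanding $\mathrm df(\delta x)=\langle\dot m+\dot z,\delta m+\delta z\rangle$ and using $r|DE|\le1$, we find
$$\mathrm df(\delta x)=\langle\dot m,\delta m\rangle+\dot r\,\delta r+r^2\langle\dot\theta,\delta\theta\rangle+O\big(r|\dot E||\delta x|+r|\dot\theta||\delta p|\big). \tag{8.1}$$
Take first $\delta P=0$ and then $\delta\theta=0$, with a speed $\sigma_0\ge C|\dot E|$. □

Where $r$ is comparable to a function of $p$, we can move the radial variable into the fibre.

**Lemma 8.3.** *Let $w(p)>0$ be tame. Near $M$, in the region $\frac14<r/w(p)<2^{10}$, there is a tame Nash map $q(p,r)$ such that (7.1) holds for*
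$$P=q,\qquad y=r\theta/w(q),\qquad\beta=w(q).$$
*Near $M$, all points of the region are good, and speeds of $q$ are bounded by error terms.*

*Proof.* By Lemma 6.1 we may suppose that $|Dw|$, $w|D^2w|$, $w|D^2m|$ and $w|DE|$ are at most a small $\eta$ on the ball $|q-p|\le w(p)$. In $\mathbb R^{n+1}=\mathbb R^n\times\mathbb R$ put $\Xi=(m(p),r)$ and $\Delta=\Xi-m(q)$. Define $q$ by
$$\langle\Delta,Dm\,\xi\rangle+\frac{|\Delta|^2}{2w}Dw\,\xi=0\qquad\text{for all }\xi\in\mathbb R^j, \tag{8.2}$$
where $m$, $w$ and their derivatives are evaluated at $q$.

At $q=p$ the left side is $O(\eta w|\xi|)$. Its derivative in $q$ is $-Dm^TDm+O(\eta)$ throughout the ball. The contraction principle gives a unique solution there, with
$$|q-p|=O(\eta w),\qquad q_p=I+O(\eta),\qquad q_r=O(\eta).$$
Thus $(q,y)$ are local coordinates, and the last sentence of the lemma follows.

Write $\Delta=w\cdot(\nu,s)$, where $s=|y|$ and $\nu\in\mathbb R^n$. The functions $\nu$ and $E(p)$ are bounded, and their $y$-derivatives are $O(\eta)$. By (6.2) there is a speed $\sigma_0$ of $q$ such that
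$$|\dot\nu|+|\dot E|\le\sigma_0+C\eta|\dot y| .$$
Since $Dm$ and $Dw$ are bounded here, we may also assume that $\sigma_0$ bounds their time derivatives.

Put $W_\xi=Dm\,\xi+\Delta\,(Dw\,\xi)/w$. Differentiate (8.2) with $\xi$ fixed. The terms quadratic in $Dw$ cancel, by (8.2) for $\delta q$, and leave
$$\langle W_\xi,\delta\Xi\rangle=\langle Dm\,\xi,Dm\,\delta q\rangle-\langle\Delta,D^2m(\xi,\delta q)\rangle-\frac{|\Delta|^2}{2w}D^2w(\xi,\delta q).$$
Take $\xi=\dot q$, and note that $\dot\Xi=W_{\dot q}+w(\dot\nu,\dot s)$. Then (8.1) becomes
$$\mathrm df(\delta x)=\langle Dm\,\dot q,Dm\,\delta q\rangle+w\dot s\,\delta r+r^2\langle\dot\theta,\delta\theta\rangle+O\big(w(\sigma_0+\eta|\dot y|)|\delta x|+w|\dot y||\delta p|\big).$$

If $\delta q=0$, then $\delta r=w\,\delta s$ and $|\delta p|=O(\eta w|\delta y|)$. Hence
$$f_y=w^2\dot y+O\big(w^2(\sigma_0+\eta|\dot y|)\big).$$
Taking $\delta y=0$ gives $f_q=Dm^TDm\,\dot q+O(w(\sigma_0+|\dot y|))$. For small $\eta$ these two relations imply (7.1), after $\sigma_0$ is multiplied by $C$. □

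Now let $j\le n-2$, and let $h$ be as in Proposition 5.1.

**Proposition 8.4.** *Over each component of $U\setminus Z$, for a suitable $Z$, there are few tame Nash functions $0<r_1<\dots<r_l$ with $r_{k+1}\ge2r_k$ and the following property. Put $r_0=0$, $r_{l+1}=\infty$, $\lambda_0=\lambda_{l+1}=0$, and*
$$\lambda_k=\max\big(1,\min(4,2r/r_k)\big)\qquad(1\le k\le l).$$
*For $0\le k\le l$ there is a function $\mathcal H_k(p,r,v)$, nondecreasing in $v$, which is a sum of few tame functions bounded by $C$. Along every arc near $M$ on which $r_k/2\le r\le2r_{k+1}$, the increment of $\mathcal H_k(p,r,f)$ is at least*
$$\int\Big(|\dot h|\,\mathbf 1_{\{r|\nabla h|\le1\}}+|\dot\lambda_k|+|\dot\lambda_{k+1}|-\mathcal E\Big)\,\mathrm dt, \tag{8.3}$$
*where $\mathcal E$ is an error term.*

*Proof.* Apply Proposition 7.1 in the coordinates of Lemma 8.2. By (6.2) we may enlarge $\sigma=C_1\max_i|\dot g_i|$ so that $|\dot h|\le C(N+\sigma)$ almost everywhere on $\{r|\nabla h|\le1\}$. Enlarge the exceptional set $Z^+\subset\mathbb R^{j+1}$ so that $r|\nabla g_i|\le\eta$ at good points, with $\eta$ small in terms of the constants already chosen.

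Over each component of $U\setminus Z$, the set $Z^+\cap\{r>0\}$ consists of few graphs $r=w_i(p)$. By Lemma 6.1 applied to the $w_i$, a point near $M$ is good if $r$ lies outside all the intervals $(w_i/2,2w_i)$.

For the $r_k$ take a maximal subfamily of the functions $8^{\pm1}w_i$ in which any two differ by a factor of at least 2. We enlarge $Z$ so that all comparisons are locally constant. Each of the intervals $(w_i/16,w_i/4)$ and $(4w_i,16w_i)$ contains some $r_k$. This leaves two cases.

*Case 1: some $w_i$ lies in $[r_k/4,4r_{k+1}]$.* Then $r_{k+1}\le256r_k$. Apply Proposition 7.1 afresh, in the coordinates of Lemma 8.3 with $w=r_k$. By (6.2) and (7.1), the positive terms in (8.3) are bounded by $CN$ plus a speed of $q$. Take $\mathcal H_k=C(H_\iota+C'\iota)$, with $C'$ so large that this function increases whenever $\iota$ does.

*Case 2: no $w_i$ lies in that interval.* Then the strip $r_k/2\le r\le2r_{k+1}$ avoids $Z^+$, and its points near $M$ are good. Let $g$ run through the $g_i$ and the functions $\eta\lambda_k/C$, $\eta\lambda_{k+1}/C$. All are continuous on the strip and satisfy $r|\nabla g|\le\eta$ near $M$.

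For each $g$ and $\iota$, divide the strip by few graphs into pieces $a(p)<r<b(p)$ on which $g$ is Nash and $e\,\mathrm dg(X_\iota)\ge0$, for a fixed sign $e$. Summing over the pieces, put
$$G_{g,\iota}(p,r)=\sum e\,g\big(p,\max(a,\min(r,b))\big).$$
Near a generic point, all summands but one are bounded tame functions of $p$. So (7.2) gives
$$\dot G_{g,\iota}\ge|\dot g|-2|\nabla g||\dot P-X_\iota|-\mathcal E\ge|\dot g|-C\eta(N+\sigma)-\mathcal E .$$
For small $\eta$, the derivative of $H_\iota+2C_1\sum_gG_{g,\iota}$ is therefore at least
$$(N+\sigma)/2+(|\dot\lambda_k|+|\dot\lambda_{k+1}|)/C-\mathcal E .$$
Add a large multiple of $\iota$ and multiply by $C$, as in Case 1. □

## 9. Proof of Theorem B

We first compare neighbouring control functions.

**Lemma 9.1.** *After enlarging $Z$ and $\mathcal E$, the following holds. Suppose that an arc near $M$ has both ends on $r=r_k$. If one of $\mathcal H_{k-1},\mathcal H_k$ has increment at least $\frac12$ between these ends, then the other has increment at least $-\int\mathcal E\,\mathrm dt$.*

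*Proof.* Restrict both functions to $r=r_k(p)$. Decompose the $(p,v)$-space cylindrically, using finely spaced level sets of their summands, so that each function oscillates by less than $\frac12$ on every cell. We may assume that $p$ stays in one open cell of the base.

By monotonicity in $v$, the hypothesis forces the final cell to lie above the initial one. So for some dividing function $b(p)$ we have $f\le b(p)$ at the start and $f\ge b(p)$ at the end. The increment of the other function $\mathcal H$ is then at least the increment of $\mathcal H(p,r_k(p),b(p))$. This is a sum of few bounded tame functions of $p$, Nash off a larger $Z$. Its derivative is bounded by an error term. □

*Proof of Proposition 5.1.* Assume $(V_{j-1})$. The distance to a union is the least of the distances to its members, so we may take $Y=M$. Fix a tube $T$ and an error term $\mathcal E$ for which Proposition 8.4 and Lemma 9.1 hold for all $k$.

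Outside the intervals of Lemma 8.1, the inequality $|\nabla h|\operatorname{dist}(x,M)\le1$ implies $|\nabla h|\operatorname{dist}(x,Y')\le C$. These times are handled by $(V_{j-1})$. By the same lemma, the other times are covered by few arcs in $T$ with $\int\mathcal E\,\mathrm dt\le\frac12$. Fix one such arc. It avoids $M$, since $j\le n-2$.

An *outer $k$-excursion* is a subarc with ends on $r=r_k$, with $r>r_k$ in between, which reaches $r=2r_k$. We claim that $\mathcal H_k$ has increment at least $\frac12$ on it.

We use descending induction on $k$. Remove all outer $(k+1)$-excursions from the subarc; for $k=l$ there are none. On each removed piece, the increment of $\mathcal H_k$ is at least $-\int\mathcal E\,\mathrm dt$, by induction and Lemma 9.1. On the rest we may use (8.3). The rest includes a passage from $r_k$ to $2r_k$, on which $\lambda_k$ changes by at least 1. The total increment is thus at least $1-\frac12$, as claimed.

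Define *inner $k$-excursions* in the same way, with $r<r_k$ and reaching $r_k/2$. Ascending induction shows that $\mathcal H_{k-1}$ has increment at least $\frac12$ on each of them.

Now fix $k$, and consider the subarc between the first and last visits to $r_k\le r\le r_{k+1}$. Remove its outer $(k+1)$-excursions and its inner $k$-excursions. Apply Lemma 9.1 on the removed pieces and (8.3) on the rest. We obtain
$$\int_{\{r_k\le r\le r_{k+1},\ r|\nabla h|\le1\}}|\dot h|\,\mathrm dt\le\sup\mathcal H_k-\inf\mathcal H_k+\tfrac12\le C .$$
Summing over the few strips and arcs proves $(V_j)$. □

*Proof of Theorem B.* Suppose that $Q(x(t))\not\equiv0$ has $\nu$ zeros on a compact arc. For small $\epsilon>0$ the function $Q^2-\epsilon$ changes sign at least $\nu$ times on it. This persists under a small change of the initial point. So it suffices to count the intersections of a generic arc with $\{Q^2=\epsilon\}$.

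Up to a set of codimension two, this set is a union of few graphs $M$ of dimension $n-1$. For each of them choose $Z$ so that $\langle\nabla f(m(p)),E(p)\rangle$ has locally constant sign off $Z$. By $(V_{n-2})$ and Lemma 8.1, the intersections with $M$ lie on few arcs in a tube.

On each such arc the sign is constant. If it is nonzero, all crossings of $M$ have the same direction, so there is at most one. If it is zero, that piece of $M$ is locally invariant, and a generic arc does not meet it. Hence $\nu\le C$, which is a bound of the form $d^{\kappa(n)}$. □

## 10. Further remarks

*The analytic case.* The argument of Section 3 also gives a short proof of Theorems 7.1 and 8.1 of [KMP]. Let $f$ be analytic near a closed ball centred at $0$, with $f_\theta\not\equiv0$. Choose a subanalytic section of minimum points of $|\nabla f|$ on the fibres of $\Phi$. It is analytic on an open subanalytic set $O$ of regular values, whose complement in the image has dimension at most one. The curves $K^\pm_{ab}$, and the finite sets counted over the added segments, form globally subanalytic families. Their numbers of components are therefore bounded. So (3.1) bounds the spherical length of all trajectories in the open ball by one constant.

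*Total curvature.* Apply Theorem B to $Q=\langle\nabla f,e\rangle$, for unit vectors $e$, and use Crofton's formula. The curve of unit tangents of any trajectory has length at most $\pi d^{\kappa(n)}$. Taking $Q=\langle\nabla f,x-x_0\rangle$ shows that $|x(t)-x_0|$ has at most $d^{\kappa(n)}+1$ intervals of monotonicity.

*What remains open.* For $n\ge3$, Theorem A and Crofton's formula show that $\kappa(n)\ge2n-2$, even if $Q$ is required to be linear. We have not determined the best $\kappa(n)$, and our proof gives a much larger value. For $n=2$, Theorem A gives the upper bound $O(d^2)$, but the construction of Section 4 needs a third dimension. We do not know the exact order in the plane.
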